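\documentclass[letterpaper,twocolumn,prl,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{Symmetry and maximum intensity of the roton-like mode in solid $^4$He}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gapped modes seen by neutron scattering at Bragg points of solid $^4$He have been attributed to vacancy waves, to amplitude modes and, in the hcp phase, to an optic phonon. Each assignment has relied on an approximate model. Here we derive constraints from the full many-boson Hamiltonian, valid for any anharmonicity and vacancy concentration. Three Bragg amplitudes fix exactly how the $f$-sum rule at the hcp (100) or bcc (110) point is divided among excitations of different symmetry. This gives an intensity ceiling for each type of mode, which can be referred to the acoustic phonon. With measured Debye-Waller factors, the energy-weighted intensity at (100) relative to that phonon is at most 0.28 for unrelaxed vacancy waves, 0.90 for a totally symmetric mode and 2.1 for any non-phonon mode. The harmonic optic phonon has the value 3. Whatever its lattice relaxation, a vacancy wave is invisible at a bcc Bragg point, so it cannot be the observed bcc mode. In the hcp phase it must have equal longitudinal and transverse masses. The unequal masses that have been reported, if they are true curvatures, require a doublet such as the optic phonon. We predict how this doublet splits in oblique scans.
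\end{abstract}

\maketitle

\section{Introduction}

The idea that vacancies in a quantum crystal propagate as waves goes back to Andreev and Lifshitz \cite{AL}. Neutron evidence for excitations other than phonons came first from bcc $^4$He, where a branch with a gap of 1.23~meV was found at the (110) point \cite{Markovich}. Blackburn {\it et al.}~\cite{B08,Pramana} then studied a sharp mode with a gap near 0.95~meV at the (100) point of the hcp phase. It had been assigned to an optic phonon \cite{Mink}. They reassigned it to delocalized vacancies, because it appears to merge with the longitudinal acoustic branch and because it resembles the bcc mode.

Later theory has not settled the matter. Vitali {\it et al.}~\cite{Vitali} found a roton-like minimum in the simulated spectrum of one vacancy, but at 2.6~K rather than 11~K. Gazit {\it et al.}~\cite{Gazit} interpreted the bcc branch as an amplitude (Higgs) mode. They classified such modes by symmetry and calculated their intensities in a Ginzburg-Landau theory, normalized by the total $f$-sum rule. We know of no model-independent limit on the intensity of any of these excitations, other than that total sum rule.

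Here we obtain such limits for each symmetry separately, and show that the underlying sum rules can be saturated. We then derive stronger restrictions on vacancy waves and apply them to the published observations. Our tools are Feynman's representation of excited states \cite{Feynman}, the off-diagonal $f$-sum rule known from electrons in crystals \cite{Johnson}, and Puff's third moment \cite{Puff}. The resolution by symmetry parallels the multipole sum rules of nuclear physics \cite{LS}. The closest earlier result for solids is the one-phonon sum rule of Ambegaokar, Conway and Baym \cite{ACB}, which assigns each atom to a site and so does not cover mobile vacancies.

\section{Methods}

We consider $N$ bosons of mass $m$ with a smooth pair potential $v$, in a periodic box that has the symmetry of the crystal. A weak potential $U(\bv r)$ of the same symmetry fixes the position of the lattice, and is removed after the thermodynamic limit. $N$ need not equal the number of sites. The ground state $\psi_0$ is positive and unique, hence invariant under the space group. Energies are measured from it. For a function of one position we write $\langle f\rangle=N^{-1}\int\rho f\,d^3r$, where $\rho$ is the exact density, and $\hat\rho[f]=\sum_jf(\bv r_j)$. The Bragg amplitudes $F(\bv G)=\langle e^{i\bv G\cdot\bv r}\rangle$ are real when the origin is an inversion center.

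Integration by parts gives
\begin{equation}
\langle g\psi_0|H|g'\psi_0\rangle=\frac{\hbar^2}{2m}\int\psi_0^2\sum_j\nabla_jg^*\cdot\nabla_jg' .
\label{form}
\end{equation}
Write the excited states as $g_n\psi_0$, with energies $E_n$. By Eq.~(\ref{form}), the $3N$-component fields $(\hbar^2/2mE_n)^{1/2}\nabla g_n$ are orthonormal with weight $\psi_0^2$. Any vector field $\bxi(\bv r)$ defines a $3N$-component field $N^{-1/2}(\bxi(\bv r_1),\dots,\bxi(\bv r_N))$ of squared norm $\langle|\bxi|^2\rangle$. Let $a_n[\bxi]$ be its coefficients on the orthonormal set. Bessel's inequality reads
\begin{equation}
\sum_n|a_n[\bxi]|^2\le\langle|\bxi|^2\rangle .
\label{bessel}
\end{equation}
For constant $\bxi$ this says that the normal fraction does not exceed one \cite{Leggett}.

The coefficients are matrix elements of the momentum $J[\bxi]=\frac12\sum_j[\bv p_j\cdot\bxi(\bv r_j)+\bxi(\bv r_j)\cdot\bv p_j]$ and of the density. A further integration by parts, and Eq.~(\ref{form}), give respectively
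\begin{align}
\langle n|J[\bxi]|0\rangle&=i(mNE_n/2)^{1/2}\,a_n[\bxi],\label{J}\\
\langle n|\hat\rho[f]|0\rangle&=(\hbar^2N/2mE_n)^{1/2}\,a_n[\nabla f].\label{rho}
\end{align}
Expanding $\hat\rho[f]\psi_0$ in eigenstates shows that the field defined by $\nabla f$ lies in the closed span of the orthonormal set. Parseval's relation therefore holds when one of the two fields is a gradient:
\begin{equation}
\sum_na_n[\bxi]^*\,a_n[\nabla f]=\langle\bxi^*\cdot\nabla f\rangle .
\label{parseval}
\end{equation}

A line at energy $E$, with integrated intensity $I$ per atom in $S(\bv Q,\omega)$, takes a {\it share} $s=2mEI/\hbar^2Q^2$ of the $f$-sum rule. By Eq.~(\ref{rho}), $s$ is the sum of $|a_n[\bv e\,e^{i\bv Q\cdot\bv r}]|^2$ over the states of the line, where $\bv e=\bv Q/Q$. The shares add to one.

To avoid the need for absolute intensities, we calibrate against the acoustic scattering. Let $\bv Q=\bv G+\bv q$, and put $\bxi=\bv e\,e^{i\bv q\cdot\bv r}$ and $\nabla f=\bv e\,e^{i\bv Q\cdot\bv r}$ in Eq.~(\ref{parseval}). The right side is $F(\bv G)$. Split the sum at an energy $\epsilon$ and apply the Cauchy-Schwarz inequality and Eq.~(\ref{bessel}) to each part:
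\begin{equation}
|F(\bv G)|\le\sqrt{s_{<\epsilon}}+\sqrt M/\epsilon,\quad M=\sum_nE_n^2|a_n[\bxi]|^2 .
\label{split}
\end{equation}
Here $s_{<\epsilon}$ is the share below $\epsilon$. Equation (\ref{J}) and time reversal give $M=\langle0|[J^\dagger,[H,J]]|0\rangle/mN$. Evaluating the commutators,
\begin{align}
\frac{mM}{\hbar^2}={}&\frac{\langle2q_ep_e\,\bv q\cdot\bv p+q^2p_e^2\rangle_0}{m}+\frac{\hbar^2q^2q_e^2}{4m}+\langle\partial_e^2U\rangle\nonumber\\
&+\frac2N\Big\langle\sum_{i<j}(1-\cos\bv q\cdot\bv r_{ij})\,\partial_e^2v(r_{ij})\Big\rangle_0 ,
\end{align}
where $\bv p$ is the momentum of one atom, the subscript $e$ denotes a component along $\bv e$, and $\langle\cdots\rangle_0$ is a ground state average. We assume that the kinetic energy and the mean of $\sum r_{ij}^2|\partial_e^2v|$ are extensive. Then $M=O(q^2)$ once $U$ is removed. Taking $q\to0$ and then $\epsilon\to0$ gives
\begin{equation}
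s_{\rm ac}\ge F(\bv G)^2
\label{ac}
\end{equation}
for the total share of the gapless modes. This holds with or without superfluidity, and is an equality in a harmonic crystal. For a line of energy $\Delta$, intensity $I_\Delta$ and share $s$ at the Bragg point, it follows that
\begin{equation}
R\equiv\frac{\Delta\,I_\Delta}{\lim_{q\to0}\sum_{\rm ac}E\,I}\le\frac{s}{F(\bv G)^2}.
\label{R}
\end{equation}

\section{Results}

For the hcp crystal we put the origin at an inversion center on the sixfold screw axis, with $x$ along $\bv G=(100)$. The A and B layers lie at $z=\pm c/4$, and $\bv G\cdot\bv r=\pm2\pi/3$ on their sites. Let $F_1$, $F_2$ and $F_3$ be the amplitudes of the (100), (110) and (200) reflections. The main results are:
\begin{itemize}
\item Only four symmetries scatter at (100), two singlets and two doublets. Their total shares are exactly
\begin{equation}
\begin{aligned}
s(A_{1g})&=(1+F_1-F_2-F_3)/6,\\
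s(B_u)&=(1-F_1-F_2+F_3)/6,\\
s(E_{1u})&=(2+F_1+F_2+2F_3)/6,\\
s(E_{2g})&=(2-F_1+F_2-2F_3)/6 .
\end{aligned}
\label{shares}
\end{equation}
$B_u$ denotes the symmetry of the difference between the A and B populations.
\item Gapped $E_{1u}$ modes take at most $s(E_{1u})-F_1^2$.
\item Let $\sigma=\pm1$ according to whether the nearest layer is A or B, and let $\Phi=\langle\sigma\sin Gx\rangle$. An $E_{2g}$ mode with no relative motion of the layers takes at most $s(E_{2g})-\Phi^2$.
\item Whatever the higher reflections are,
\begin{equation}
s(A_{1g})\le(1+2F_1)/3 .
\label{one}
\end{equation}
\end{itemize}

To derive Eq.~(\ref{shares}), let $\bv G_j$ be $\bv G$ rotated by $j\pi/3$, and write $e^{i\bv G\cdot\bv r}=\sum_{\mu=0}^5\phi_\mu$ with
\[
\phi_\mu=\frac16\sum_{j=0}^5e^{-i\pi\mu j/3}e^{i\bv G_j\cdot\bv r}.
\]
These are eigenfunctions of the screw operation, and are even under reflection in a layer. They transform as $A_{1g}$ ($\mu=0$), $B_u$ ($\mu=3$), $E_{1u}$ ($\mu=1,5$) and $E_{2g}$ ($\mu=2,4$). Since $\psi_0$ is invariant, $\hat\rho[\phi_\mu]$ creates only states of its own symmetry. By Eq.~(\ref{parseval}) their share is
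\begin{equation}
\frac{\langle|\nabla\phi_\mu|^2\rangle}{G^2}=\frac16\sum_{j=0}^5\cos\frac{\pi\mu j}3\,\cos\frac{\pi j}3\,F(\bv G_j-\bv G).
\end{equation}
The difference $\bv G_j-\bv G$ is of type (100) for $j=1,5$, of type (110) for $j=2,4$, and of type (200) for $j=3$. This gives Eq.~(\ref{shares}). For point atoms $F_1=F_3=-\frac12$ and $F_2=1$. The shares then become $0$, $0$, $\frac14$ and $\frac34$, the last two being those of the harmonic acoustic and optic phonons.

The second statement follows from Eq.~(\ref{split}) at $q=0$. The constant field $\bv e$ couples only to $E_{1u}$ states, so a share of at least $F_1^2$ of this symmetry moves to zero energy as $U\to0$.

For the third, consider the unit field $\sigma\hat{\bv x}$, which has $E_{2g}$ symmetry. The operator $J[\sigma\hat{\bv x}]$ is the relative momentum of the two sets of layers, defined without labelling the atoms. We define the optic phonon content of a line as $Z=\sum|a_n[\sigma\hat{\bv x}]|^2$, summed over its states, and call a gapped line {\it non-phonon} if $Z=0$. The overlap of $\sigma\hat{\bv x}$ with $\hat{\bv x}e^{iGx}$ is $i\Phi$. The $E_{2g}$ part of $\hat{\bv x}e^{iGx}$ is therefore $i\Phi\sigma\hat{\bv x}$ plus an orthogonal field of squared norm $s(E_{2g})-\Phi^2$. The triangle inequality and Eq.~(\ref{bessel}) give
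\begin{equation}
\sqrt s\le|\Phi|\sqrt Z+\sqrt{s(E_{2g})-\Phi^2},
\end{equation}
which contains the statement as the case $Z=0$.

For Eq.~(\ref{one}), take three vectors $\bv k_a$ of length $G/\sqrt3$, at $120^\circ$ to each other, whose differences are the $\bv G_j$. Then $\Psi=\sum_ae^{i\bv k_a\cdot\bv r}$ obeys $|\Psi|^2=3+6\phi_0$. Where $\Psi\ne0$, the numbers $t_a=\sin(\bv k_a\cdot\bv r-\arg\Psi)$ add to zero and lie in $[-1,1]$, so $\sum t_a^2\le2$. Hence
\[
\big|\nabla|\Psi|\big|^2=\Big|\sum_a\bv k_at_a\Big|^2=\frac{G^2}2\sum_at_a^2\le G^2 .
\]
Thus $|\nabla\phi_0|^2\le G^2|\Psi|^2/9=G^2(1+2\phi_0)/3$. Averaging, with $\langle\phi_0\rangle=F_1$, completes the derivation.

\begin{table}[t]
\begin{tabular}{|l|c|c|}
\hline
Gapped mode at (100) & $b_\perp=0.122$ \AA$^2$ & $b_\perp=0.150$ \AA$^2$\\
\hline
Unrelaxed vacancy wave & 0.28 & 0.28\\
Any $A_{1g}$ & 0.90 & 1.28\\
Any $B_u$ & 1.72 & 2.27\\
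Any $E_{1u}$ & 2.07 & 2.85\\
Non-phonon $E_{2g}$ & 1.73 & 2.53\\
Any $E_{2g}$ & 4.66 & 5.46\\
\hline
Total $f$-sum rule alone & 9.4 & 11.9\\
\hline
\end{tabular}
\caption{Upper bounds on the ratio $R$ of Eq.~(\ref{R}). The first row is from Eq.~(\ref{vac}), and the last is $F_1^{-2}-1$. The harmonic optic phonon has $R=3$.}
\label{tab}
\end{table}

For numerical values we use the Gaussian site form factor $f(\bv k)=\exp(-b_\perp k_\perp^2-b_\parallel k_z^2)$. Diffraction at $a=3.68$~\AA\ and $c=6.03$~\AA\ gives $b_\perp=0.122$~\AA$^2$ and $b_\parallel=0.150$~\AA$^2$ \cite{B07}. Then $F_1=-0.311$, $F_2=0.241$, $F_3=-0.075$ and $\Phi^2=2.93F_1^2$. The four shares are 0.087, 0.166, 0.297 and 0.450. Table \ref{tab} lists the resulting ceilings. Its last column shows their sensitivity to the input by setting $b_\perp=b_\parallel$. In both cases, only an $E_{2g}$ mode that moves the layers against each other can be as intense as the harmonic optic phonon. Equation (\ref{one}) needs no Gaussian assumption, and keeps an $A_{1g}$ mode below $R=3$ whenever $F_1\le-0.241$.

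A single line can exhaust any one of the shares in Eq.~(\ref{shares}), at any energy $\Delta>0$, if general potentials are allowed. To see this, fix a smooth positive density and let $L=-(\hbar^2/2m)\rho^{-1}\nabla\cdot\rho\nabla$. Let $\phi$ be the chosen symmetry component of $e^{i\bv G\cdot\bv r}$, made real and of zero mean. Let $\phi_\alpha$ run over $\phi$ and, for a doublet, its orthogonal partner of equal norm. On the span of the $\phi_\alpha$ and $L\phi_\alpha$, with inner product $\langle fg\rangle$, the operator
\[
C=1-\sum_\alpha\frac{|\phi_\alpha\rangle\langle\phi_\alpha|}{\langle\phi^2\rangle}+\sum_\alpha\frac{|L\phi_\alpha\rangle\langle L\phi_\alpha|}{\Delta\langle\phi L\phi\rangle}
\]
is positive definite and invariant, and $C\phi=L\phi/\Delta$. Put $X[f]=N^{-1/2}\hat\rho[f]$ and $X_a=X[u_a]$ for an orthonormal basis $u_a$ of this span. Choose
\[
\psi_0^2\propto e^{W}\prod_j\rho(\bv r_j),\qquad W=\tfrac12X\cdot(1-C^{-1})X,
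\]
with $W$ cut off smoothly between $|X|=\Lambda$ and $2\Lambda$. This is the ground state for the potential $\hbar^2\nabla^2\psi_0/2m\psi_0$. Its density tends to $\rho$, because one atom changes $W$ by $O(N^{-1/2})$. Direct differentiation gives
\[
\frac{HX[\phi]\psi_0}{\psi_0}=X[L\phi]-\sum_a\frac{\partial W}{\partial X_a}\,\frac{\hbar^2\hat\rho[\nabla u_a\cdot\nabla\phi]}{2mN}.
\]
Let $N\to\infty$ and then $\Lambda\to\infty$. The last factor tends to $\langle u_aL\phi\rangle$ by the law of large numbers, and $X$ becomes Gaussian with covariance $C$. The right side therefore approaches $X[C^{-1}L\phi]=\Delta X[\phi]$ in mean square, and the whole share collects at $\Delta$. These potentials are artificial and not translation invariant. They show that any further reduction of the shares must use more than the density, the symmetry and the gap.

The same projection applies to the twelve (110) vectors of the bcc phase. For each representation, of dimension $d$, take the function on these vectors that equals 1 at $\bv G$ and is invariant under the operations fixing $\bv G$. Let $(\omega_1,\omega_2,\omega_3)$ be its values at $60^\circ$, $120^\circ$ and $180^\circ$ from $\bv G$. There are four, four and one such vectors, and those at $90^\circ$ drop out, so
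\begin{equation}
s=\frac d{12}\,(1+2\omega_1F_{110}-2\omega_2F_{211}-\omega_3F_{220}).
\label{bcc}
\end{equation}
The triples are $(1,1,1)$ for $A_{1g}$, $(-\frac12,-\frac12,1)$ for $E_g$, $(0,0,1)$ for $T_{2g}$, $(\frac12,-\frac12,-1)$ for $T_{1u}$ and $(-\frac12,\frac12,-1)$ for $T_{2u}$. The Ginzburg-Landau theory of Ref.~\onlinecite{Gazit} has shares $d/12$, which is the limit of vanishing Bragg amplitudes. Equation (\ref{bcc}) holds for any degree of order, and shows that the amplitude modes lose their entire share in the classical limit. Equations (\ref{shares}) and (\ref{bcc}) are averages of double commutators, so they also hold at finite temperature, with the symmetry label referring to the transition.

\section{Vacancy Excitations}

By a vacancy wave we mean an excitation that changes the density by redistributing vacancies among the sites. Its transition density has the form
\begin{equation}
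\langle n|\sum_j\delta(\bv r-\bv r_j)|0\rangle=\sum_lc_l\,w_l(\bv r),\quad\int w_l\,d^3r=1 .
\label{wave}
\end{equation}
Here $w_l$ is the density removed by a vacancy at site $l$, including any relaxation of its neighbors, and the space group permutes the $w_l$. We assume nothing about hopping, interactions or condensation. Internal excitations of a defect are not of this form, but they still obey the symmetry ceilings above.

At the zone center $c_l$ is constant on each sublattice. The integral of the left side of Eq.~(\ref{wave}) is $N\langle n|0\rangle=0$, so $\sum_lc_l=0$. The same holds for a transition between any two orthogonal states, and thus at finite temperature. There are two consequences.

(i) In a Bravais lattice every $c_l$ vanishes, and a vacancy wave has no inelastic intensity at a Bragg point. The bcc mode is seen most clearly at exactly that point \cite{Markovich}. It is therefore not a vacancy wave, and lends no support to that assignment in the hcp phase.

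(ii) In the hcp lattice $c_A=-c_B$, so a vacancy wave visible at (100) is a $B_u$ singlet. Its energy is that of a transfer between sublattices, not the activation energy. Indeed, the lowest state with one vacancy has $A_{1g}$ symmetry, and the neutron cannot reach it from the perfect crystal because it contains one atom fewer. A separated vacancy and interstitial can be created, but their calculated cost is 36~K \cite{Boninsegni}.

If relaxation is neglected, $w_l$ is the site density, and the intensity can be bounded along the whole branch. We take its form factor $f$ to be real. Let $\bv q$ lie in the basal plane and $\bv K=2\pi\hat{\bv z}/c$, and define
\[
\eta(\bv r)=\frac{f(\bv Q)}2\,e^{i\bv q\cdot\bv r}\left[-\frac1{f(\bv q)}+\frac{i\sqrt3\,\sin Kz}{f(\bv q+\bv K)}\right].
\]
Since $e^{i\bv G\cdot\bv r}=(-1\pm i\sqrt3)/2$ and $\sin Kz=\pm1$ on the sites, $\int w_l\,\eta=\int w_l\,e^{i\bv Q\cdot\bv r}$ for every $l$. Each vacancy wave therefore has the same matrix element for $\eta$ as for the neutron. The sum rule for the more slowly varying $\eta$ bounds the combined share of all such waves by $\langle|\nabla\eta|^2\rangle/Q^2$:
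\begin{gather}
s_{\rm vac}\le\frac{f(\bv Q)^2}{4Q^2}\left[\frac{q^2}{f(\bv q)^2}+\frac{3D}{f(\bv q+\bv K)^2}\right],\label{vac}\\
D=\tfrac12q^2[1+f(2\bv K)]+\tfrac12K^2[1-f(2\bv K)].\nonumber
\end{gather}
At (100) this gives $R\le0.28$, less than a tenth of the harmonic optic value, for any vacancy concentration. At $(1.18,0,0)$, where the merging was reported, it allows only 8\% of the one-phonon share $f(\bv Q)^2$.

The merging itself cannot distinguish a vacancy wave from a phonon. For $\bv Q=(h,0,0)$, $e^{i\bv Q\cdot\bv r}$ is even under both mirror planes containing $\bv Q$. Every state seen in this scan then has the symmetry of the longitudinal acoustic phonon, so the non-crossing rule invoked in Ref.~\onlinecite{B08} applies equally to both candidates. Damping evades the rule in either case. Two resonant levels with coupling $g$ and half widths $\gamma_{1,2}$ are split by $[4g^2-(\gamma_1-\gamma_2)^2]^{1/2}$, which can be imaginary.

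The effective masses do distinguish them. Suppose that near the zone center the energies of the multiplet are eigenvalues of a Hermitian matrix that is smooth in $\bv q$. Inversion forbids a linear term. For a singlet, sixfold symmetry makes the dispersion isotropic in the basal plane up to terms of order $q^6$. For a doublet, with $\theta$ the angle between $\bv q$ and $\bv G$, the general invariant matrix to second order is
\begin{equation}
\Delta+\alpha q^2+\beta q^2\begin{pmatrix}\cos2\theta&\mp\sin2\theta\\ \mp\sin2\theta&-\cos2\theta\end{pmatrix},
\end{equation}
with the upper sign for $E_{2g}$. The eigenvalues are $\Delta+(\alpha+\beta)q^2$ and $\Delta+(\alpha-\beta)q^2$, and the first has eigenvector $(\cos\theta,\mp\sin\theta)$. At (100) the neutron couples only to the first basis state, which is even in $y$. As $q\to0$ the two branches therefore have weights $\cos^2\theta$ and $\sin^2\theta$. Longitudinal and transverse scans each show a single line, but they show different branches.

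The masses reported for one crystal are $(0.107\pm0.003)m$ and $(0.144\pm0.002)m$ \cite{B08}. They differ by ten quoted standard deviations. If they are the zone center curvatures, they exclude every singlet, including vacancy waves with any relaxation and the symmetric amplitude mode. The condition matters, because the errors are those of parabolic fits over finite ranges. The two fitted gaps, which should coincide, differ by 0.035~meV.

An oblique scan would test the conclusion directly. With the reported masses, the leading order prediction at $\theta=45^\circ$ and $q=0.25$~\AA$^{-1}$ is two lines of equal weight, 0.08~meV apart. The best resolution quoted in Ref.~\onlinecite{B08} is 0.054~meV. Of the two possible doublets, $E_{2g}$ is already supplied by the optic phonon, as originally proposed \cite{Mink}.

A phonon doublet also offers an explanation of the additional line seen along $(1-h,2h,0)$, which is present at $|h|=0.11$ and vanishes at $|h|=0.07$ \cite{B08}. In this direction the visible $E_{2g}$ branch and the longitudinal acoustic phonon are both even under the glide plane $x\to-x$, so they mix. As an illustration, take equal nearest neighbor springs in the ideal lattice. In the basis of optic $x$ and acoustic $y$ motion, with $t=2\pi h$, the squared energies are the eigenvalues of
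\[
\frac{\Delta^2}2\begin{pmatrix}2+\frac83(1-\cos t)&\frac i{\sqrt3}\sin t\\[2pt] -\frac i{\sqrt3}\sin t&4-2\cos t-2\cos2t\end{pmatrix}.
\]
The optic weight of the lower eigenvector is 3\% at $|h|=0.07$ and 21\% at $|h|=0.11$, with no adjustable parameter. The otherwise faint longitudinal phonon thus becomes visible over the reported range. This model is only qualitative. Its masses, $0.16m$ and $0.43m$, are in the observed order but too large, and none of the bounds above depends on it.

\section{Conclusions}

The static density of a Bose crystal determines how much inelastic scattering of each symmetry occurs at a Bragg point. For hcp $^4$He this lowers the model-independent ceiling on a non-phonon line by a factor of four to ten, depending on its symmetry. For unrelaxed vacancy waves the factor exceeds thirty. Neither the intersection nor the bcc analogy supports the vacancy assignment: the non-crossing rule applies to every visible mode, and the bcc mode is not a vacancy wave.

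The exclusion of relaxed vacancy waves in the hcp phase is conditional on the reported masses. Subject to that condition, the roton-like mode is a doublet, most simply the $E_{2g}$ optic phonon. We have not reanalyzed the measured intensities, so $R$ remains to be extracted from the data. A value above the non-phonon ceilings of Table \ref{tab} would prove that the mode has optic phonon content. A smaller value would not disprove it, since anharmonicity can remove weight from the phonon.

\begin{thebibliography}{99}
\bibitem{AL} A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP {\bf 29}, 1107 (1969).
\bibitem{Markovich} T. Markovich, E. Polturak, J. Bossy, and E. Farhi, Phys. Rev. Lett. {\bf 88}, 195301 (2002).
\bibitem{B08} E. Blackburn, S. K. Sinha, C. Broholm, J. R. D. Copley, R. W. Erwin, and J. M. Goodkind, arXiv:0802.3587.
\bibitem{Pramana} E. Blackburn {\it et al.}, Pramana {\bf 71}, 673 (2008).
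\bibitem{Mink} V. J. Minkiewicz, T. A. Kitchens, F. P. Lipschultz, R. Nathans, and G. Shirane, Phys. Rev. {\bf 174}, 267 (1968).
\bibitem{Vitali} E. Vitali, M. Rossi, L. Reatto, and D. E. Galli, Phys. Rev. B {\bf 82}, 174510 (2010); arXiv:0905.4406.
\bibitem{Gazit} S. Gazit, D. Podolsky, H. Nonne, A. Auerbach, and D. P. Arovas, Phys. Rev. Lett. {\bf 117}, 085302 (2016); arXiv:1511.02866.
\bibitem{Feynman} R. P. Feynman, Phys. Rev. {\bf 94}, 262 (1954).
\bibitem{Johnson} D. L. Johnson, Phys. Rev. B {\bf 9}, 4475 (1974).
\bibitem{Puff} R. D. Puff, Phys. Rev. {\bf 137}, A406 (1965).
\bibitem{LS} E. Lipparini and S. Stringari, Phys. Rep. {\bf 175}, 103 (1989).
\bibitem{ACB} V. Ambegaokar, J. M. Conway, and G. Baym, in {\it Lattice Dynamics}, edited by R. F. Wallis (Pergamon, Oxford, 1965).
\bibitem{Leggett} A. J. Leggett, Phys. Rev. Lett. {\bf 25}, 1543 (1970).
\bibitem{B07} E. Blackburn {\it et al.}, Phys. Rev. B {\bf 76}, 024523 (2007). Our $b_\perp$ and $b_\parallel$ are the quantities denoted $\langle u^2\rangle$ there.
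\bibitem{Boninsegni} M. Boninsegni, A. B. Kuklov, L. Pollet, N. V. Prokof'ev, B. V. Svistunov, and M. Troyer, Phys. Rev. Lett. {\bf 97}, 080401 (2006).
\end{thebibliography}

\end{document}
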